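\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{\mathcal{C}}
\def\CN{\mathcal{N}}
\def\OCC{\overline{\mathcal{C}}}
\def\tCC{\widetilde{\mathcal{C}}}
\def\tQ{\widetilde{Q}}
\def\bQ{\overline{Q}}
\def\bR{\overline{R}}
\def\br{\overline{r}}
\def\bc{\overline{c}}
\def\bs{\overline{s}}
\def\gn{\mathfrak{n}}
\def\grR{{\rm gr}\, R}
\def\grQ{{\rm gr}\, Q}
\def\Den{{\rm Den}}
\def\maxDen{{\rm max.Den}}

\begin{document}

\title{A short proof of Bavula's criteria for a left Noetherian\\ left quotient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula characterized the rings whose classical left quotient ring exists and is left
Noetherian. We prove his criterion using only Ore's construction of fractions. The main
tool is a relation $sr=a_1rc+\cdots+a_nrc^n$, a form of the Ore condition that is inherited
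by every ideal and every factor ring. Short proofs of his graded criterion and of his bound
on the number of maximal left denominator sets are also given.

\medskip
{\em Key Words: left quotient ring, left Noetherian ring, Ore condition, prime radical,
maximal left denominator set.}

{\em Mathematics subject classification 2020: 16U20, 16P50, 16P40, 16P60.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Two properties of left orders in left Noetherian rings.
\item Proofs of Theorem \ref{main} and of the graded criterion.
\item Finiteness of $\maxDen_l(R)$ when $\bR$ is a left Goldie ring.
\end{enumerate}
\end{abstract}

\section{Introduction}

Rings have an identity $1\neq 0$ and modules are left modules. We use the notation of
\cite{Bav}:
\begin{itemize}
\item $\CC$ is the set of regular elements of a ring $R$, and $Q=\CC^{-1}R$ whenever $\CC$
is a left Ore set;
\item $\gn$ is the prime radical of $R$, $\bR=R/\gn$ and $\br=r+\gn$; if $\gn$ is nilpotent,
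$\nu\geq 0$ is the least integer with $\gn^{\nu+1}=0$;
\item $\CN_i=\gn^i/\gn^{i+1}$ for $i\geq 0$ (so $\CN_0=\bR$), and
$\grR=\bigoplus_{i\geq 0}\CN_i$;
\item $\OCC$ is the set of regular elements of $\bR$, and $\tCC$ is the image of $\CC$ in
$\bR$; when they exist, $\bQ=\OCC^{-1}\bR$ and $\tQ=\tCC^{-1}\bR$;
\item for a ring $A$, we write $A^*$ for its group of units, $\Den_l(A)$ for the set of its
left denominator sets, and $\maxDen_l(A)$ for the set of maximal ones.
\end{itemize}

{\bf The main criterion}. Our purpose is to give a short, self-contained proof of the
following theorem of Bavula \cite[Theorem 1.2]{Bav}.

\begin{theorem}\label{main}
For any ring $R$, statements 1 and 2 are equivalent.
\begin{enumerate}
\item $Q$ exists and is left Noetherian.
\item
\begin{enumerate}
\item $\tCC\subseteq\OCC$;
\item $\tCC$ is a left Ore set of $\bR$;
\item the ring $\tQ$ is left Noetherian;
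\item $\gn$ is nilpotent;
\item $\tCC^{-1}\CN_i$ is finitely generated over $\tQ$ for $1\leq i\leq\nu$;
\item $\CN_i/\CN_i\bc$ is a $\tCC$-torsion module for all $\bc\in\tCC$ and $1\leq i\leq\nu$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{Bav}, which is the only earlier proof known to us, compares the two-sided
ideals of $R$ and $Q$. It starts from two quoted theorems about a left Noetherian $Q$: its
prime radical $\gn_Q$ is nilpotent, and ideals of $R$ extend to ideals of $Q$. It then shows
that $\gn=R\cap\gn_Q$ and $\gn_Q=\CC^{-1}\gn$. For each of the two implications separately, it
also establishes the equalities $(\CC^{-1}\gn)^i=\CC^{-1}\gn^i$ and a ring isomorphism
$Q/\CC^{-1}\gn\simeq\tQ$.

Our proof of Theorem \ref{main} dispenses with this comparison. It quotes neither theorem, and
no two-sided ideal or factor ring of $Q$ occurs in it. Instead we observe that, for $r\in R$
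and $c\in\CC$, the Ore equation has a solution of the special form
$$sr=a_1rc+a_2rc^2+\cdots+a_nrc^n\qquad (s\in\CC,\ a_k\in R).$$
Every term on the right contains $r$ and ends in $c$, which gives (b) and (f) at once. Every
term also contains $rc$, and together with one maximal choice of a nilpotent ideal of $R$ the
relation gives (a) and (d). Conditions (c) and (e) are handled once, for both implications.

\medskip
{\bf The graded criterion}. Bavula's second criterion \cite[Theorem 1.3]{Bav} follows quickly.
Here $\grQ=\bigoplus_{i\geq 0}\gn_Q^i/\gn_Q^{i+1}$.

\begin{theorem}\label{graded}
For any ring $R$, statements 1 and 2 are equivalent.
\begin{enumerate}
\item $Q$ exists and is left Noetherian.
\item $\gn$ is nilpotent, $\tCC\subseteq\OCC$, $\tCC\in\Den_l(\grR)$, and the ring
$\tCC^{-1}\grR$ is left Noetherian.
\end{enumerate}
When they hold, $\grQ\simeq\tCC^{-1}\grR$, and so $\grQ$ is left Noetherian.
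\end{theorem}

{\bf The number of maximal left denominator sets}. The finiteness theorem
\cite[Theorem 1.4]{Bav} also has a direct proof, and this proof needs only a weaker hypothesis.

\begin{theorem}\label{finite}
Suppose that $\bR$ is left Goldie; this is so whenever $Q$ exists and is left Noetherian.
Write $\bQ=\prod_{i=1}^m\bQ_i$ with each $\bQ_i$ simple Artinian. Then
$$|\maxDen_l(R)|\leq m=|\maxDen_l(\bR)|.$$
\end{theorem}

{\bf Earlier work and sources of the ideas}. Left orders in semisimple rings were characterized
by Goldie \cite{Goldie}, and left orders in left Artinian rings by Small \cite{Small}, Robson
\cite{Robson} and others; see \cite{Bav-Art} for the history and for Artinian forerunners of
the two criteria above.

Lemma \ref{relation} applies to a single element the classical chain argument by which ideals
are extended to a Noetherian localization; see \cite[2.1.16]{MR} and
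\cite[Proposition 2.4]{Bav-min}. Its last assertion, for $I=\gn$, is Robson's `quorite'
condition. Lemma \ref{radical} adapts the textbook proof that a left Noetherian ring has a
largest nilpotent ideal. Steps (ii) and (iii) in the proof of Theorem \ref{main} keep Bavula's
idea of working along the powers of $\gn$, with the three cases of his induction merged into
one. Credits for Theorem \ref{finite} are given with its proof.

Section \ref{S2} contains the two lemmas, Section \ref{S3} the proofs of Theorems \ref{main}
and \ref{graded}, and Section \ref{S4} the proof of Theorem \ref{finite}.

\section{Two properties of left orders in left Noetherian rings}\label{S2}

We first recall Ore's construction (see \cite[Chapter 10]{GW} or \cite[\S 2.1]{MR}) and then
prove the two lemmas on which Theorem \ref{main} rests.

\medskip
{\bf Rings and modules of fractions}. Let $S$ be a multiplicative subset of a ring $A$, with
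$1\in S$ and $0\notin S$. It is a {\em left Ore set} if $Sa\cap As\neq\emptyset$ for all
$a\in A$ and $s\in S$. It is a {\em left denominator set} if, moreover, $as=0$ implies
$0\in Sa$; this is automatic when $S$ consists of regular elements. An element $x$ of a module
is {\em $S$-torsion} if $0\in Sx$, and a module is $S$-torsion if all its elements are.
\begin{itemize}
\item[(O1)] $S\in\Den_l(A)$ iff there is a ring homomorphism $\varphi:A\to B$ such that
$\varphi(S)\subseteq B^*$, every element of $B$ has the form $\varphi(s)^{-1}\varphi(a)$, and
$\ker\varphi$ is the set of $S$-torsion elements of $A$. Then $B\simeq S^{-1}A$, and any
finitely many elements of $B$ have a common left denominator.
\item[(O2)] For $S\in\Den_l(A)$ and an $A$-module $M$, the $A$-homomorphism
$\varphi:M\to S^{-1}M$ is characterized in the same way: the elements of $S$ act bijectively on
$S^{-1}M$, every element of $S^{-1}M$ has the form $s^{-1}\varphi(x)$, and $\ker\varphi$ is the
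set of $S$-torsion elements of $M$. The functor $M\mapsto S^{-1}M$ to $S^{-1}A$-modules is
exact and preserves direct sums.
\end{itemize}
In particular, if $Q$ exists and $I$ is a left ideal of $R$, then $QI=\CC^{-1}I$.

The prime radical of a ring is the smallest ideal modulo which there are no nonzero nilpotent
ideals. So a largest nilpotent ideal, if there is one, is the prime radical.

\begin{lemma}\label{relation}
Suppose that $Q$ exists and is left Noetherian. For all $r\in R$ and $c\in\CC$ there are
$s\in\CC$ and $a_1,\ldots,a_n\in R$ such that
\begin{equation}\label{rel}
sr=a_1rc+a_2rc^2+\cdots+a_nrc^n.
\end{equation}
In particular, if $r$ lies in an ideal $I$ of $R$, then $sr\in Ic$.
\end{lemma}

{\it Proof}. The left ideals $\sum_{k=0}^{n}Qrc^{-k}$ form an ascending chain, so
$rc^{-n}\in\sum_{k=0}^{n-1}Qrc^{-k}$ for some $n\geq 1$. Multiply on the right by $c^n$, and on
the left by a common denominator of the coefficients. $\Box$

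\begin{lemma}\label{radical}
Suppose that $Q$ exists and is left Noetherian. Then $\gn$ is nilpotent, and $cr\in\gn$ implies
$r\in\gn$ for all $c\in\CC$ and $r\in R$.
\end{lemma}

{\it Proof}. Among the nilpotent ideals $N$ of $R$, choose one for which the left ideal $QN$ is
maximal. Put $K=R\cap QN$. This is an ideal of $R$, and $cr\in K$ implies $r\in K$. It therefore
suffices to show that $K$ is the largest nilpotent ideal of $R$.

If $I$ is a nilpotent ideal, then so is $N+I$. Hence $Q(N+I)=QN$, and $I\subseteq K$.

Let $x\in N^i$ and $y\in K$, say $cy\in N$ with $c\in\CC$. Lemma \ref{relation} gives $s\in\CC$
with $sx\in N^ic$, and then $sxy\in N^{i+1}$. Thus $N^iK\subseteq QN^{i+1}$. By induction,
$K^i\subseteq QN^i$ for all $i\geq 1$, so $K$ is nilpotent. $\Box$

\section{Proofs of Theorem \ref{main} and of the graded criterion}\label{S3}

We now deduce both criteria. The letters (a)--(f) always refer to Theorem \ref{main}.

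\medskip
{\bf Proof of Theorem \ref{main}}. Steps (i) and (iii) below give $(1\Rightarrow 2)$, and steps
(ii) and (iii) give $(2\Rightarrow 1)$.

(i) {\em Statement 1 implies} (a), (b), (d) {\em and} (f): Let $c\in\CC$ and $r\in R$. By Lemma
\ref{radical}, (d) holds, and $cr\in\gn$ implies $r\in\gn$. If $rc\in\gn$, then $sr\in\gn$ by
(\ref{rel}), and again $r\in\gn$. This is (a). Lemma \ref{relation} with $I=\gn^i$, read modulo
$\gn^{i+1}$, is (b) for $i=0$ and (f) for $i\geq 1$.

(ii) {\em Conditions} (b), (d) {\em and} (f) {\em imply that $Q$ exists}: Fix $c\in\CC$ and note
that (b) is the case $i=0$ of (f). So, for $0\leq i\leq\nu$, each element of $Rc+\gn^i$ is sent
into $Rc+\gn^{i+1}$ by left multiplication by some element of $\CC$. Starting from any
$r\in R=Rc+\gn^0$, we obtain $s_0,\ldots,s_\nu\in\CC$ with
$s_\nu\cdots s_0r\in Rc+\gn^{\nu+1}=Rc$.

(iii) {\em If $Q$ exists and} (a), (b), (d) {\em hold, then $Q$ is left Noetherian iff} (c)
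{\em and} (e) {\em hold}: The ring $\tQ$ exists by (a) and (b). The chain of left ideals
$$Q\supseteq Q\gn\supseteq\cdots\supseteq Q\gn^{\nu+1}=0$$
has factors $\CC^{-1}\CN_i$, $0\leq i\leq\nu$. As $R$ acts on $\CN_i$ through $\bR$, (O2)
identifies $\CC^{-1}\CN_i$ with $\tCC^{-1}\CN_i$, where $c^{-1}r$ acts as $\bc^{-1}\br$. Its
$Q$-submodules are therefore exactly its $\tQ$-submodules. So $Q$ is left Noetherian iff every
$\tCC^{-1}\CN_i$ is a Noetherian $\tQ$-module. For $i=0$ this is (c), and given (c), for
$i\geq 1$ it is (e). $\Box$

\medskip
{\bf Proof of Theorem \ref{graded}}. $(1\Rightarrow 2)$ By Theorem \ref{main}, $\gn$ is nilpotent
and $\tCC\subseteq\OCC$. Lemma \ref{relation} gives $\gn c^{-1}\subseteq Q\gn$ for $c\in\CC$, so
$\gn Q\subseteq Q\gn$. Hence $Q\gn$ is an ideal with $(Q\gn)^i=Q\gn^i$, and it is nilpotent.
Every nilpotent ideal $J$ of $Q$ satisfies $J=Q(J\cap R)\subseteq Q\gn$. Thus $\gn_Q=Q\gn$, and
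the inclusion $R\subseteq Q$ induces a ring homomorphism
$$\varphi:\grR\longrightarrow\grQ=\bigoplus_{i=0}^{\nu}Q\gn^i/Q\gn^{i+1}
=\bigoplus_{i=0}^{\nu}\tCC^{-1}\CN_i.$$
It sends $\tCC$ to units, and as a map of $\bR$-modules it is the localization map of (O2). By
(O1), $\tCC\in\Den_l(\grR)$ and $\grQ\simeq\tCC^{-1}\grR$. Finally, $\grQ$ is a Noetherian
$Q$-module and its left ideals are $Q$-submodules, so it is a left Noetherian ring.

$(2\Rightarrow 1)$ Conditions (a) and (d) are assumed. For $x\in\CN_i$ and $\bc\in\tCC$, write
$\bs x=y\bc$ with $\bs\in\tCC$ and $y\in\grR$. Taking components of degree $i$, we may suppose
that $y\in\CN_i$. This gives (b) and (f). It also gives $x\bc^{-1}=\bs^{-1}y$, so the ring
$B=\tCC^{-1}\grR$ is graded by the summands $B_i=\tCC^{-1}\CN_i$, with $B_0=\tQ$. Every
$B_0$-submodule $L$ of $B_i$ equals $BL\cap B_i$. Since $B$ is left Noetherian, each $B_i$ is
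therefore a Noetherian $B_0$-module. So (c) and (e) hold, and Theorem \ref{main} applies. $\Box$

\medskip
{\it Remark}. We never used that $\CC$ contains {\em all} the regular elements. Both criteria
thus hold, with the same proofs, when $\CC$ is replaced by any multiplicative set of regular
elements and $\tCC$ by its image in $\bR$. One such set is the largest regular left Ore set,
which is the setting of \cite{Bav-largest}.

\section{Finiteness of $\maxDen_l(R)$ when $\bR$ is a left Goldie ring}\label{S4}

It remains to prove Theorem \ref{finite}. A ring is {\em left Goldie} if it has the ascending
chain condition on left annihilators and no infinite direct sum of nonzero left ideals. In this
section only, we use Goldie's Theorem \cite{Goldie}: a semiprime left Goldie ring has a
semisimple Artinian left quotient ring. It provides the decomposition $\bQ=\prod_{i=1}^m\bQ_i$
in the statement. Let $p_i:R\to\bQ_i$ be the natural homomorphisms, so that
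$\bigcap_i\ker p_i=\gn$.

Step (ii) below rests on a standard property of Ore sets in prime Goldie rings (cf.\
\cite[Chapter 10]{GW}), and it replaces the study of the rings $S^{-1}R$ in \cite{Bav}. Steps
(iii) and (iv) reprove results of Bavula from \cite{Bav-strong} and \cite{Bav-SS}, which play the
same role in \cite{Bav}.

\medskip
{\bf Proof of Theorem \ref{finite}}. (i) {\em If $Q$ exists and is left Noetherian, then $\bR$ is
left Goldie}: By Theorem \ref{main}, $\bR$ is a subring of the left Noetherian ring $\tQ$. The
ascending chain condition on left annihilators passes to subrings, and a direct sum of nonzero
left ideals of $\bR$ localizes to such a sum in $\tQ$.

From now on we assume only that $\bR$ is left Goldie.

(ii) {\em If $S\in\Den_l(R)$, then $p_i(S)\subseteq\bQ_i^*$ for some $i$}: If $S$ met every
$\ker p_i$, then a product of $m$ elements of $S$ would lie in the nil ideal $\gn$, and we would
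have $0\in S$. So fix $i$ with $0\notin p_i(S)$, put $B=\bQ_i$, and let $R$ act on $B$ through
$p_i$. Choose $t\in S$ so that the left ideal $Bt$ has least length. Given $r\in R$, take $s\in S$
with $str\in Rt$. Then $Bst=Bt$ by the choice of $t$, and so $Btr=Bstr\subseteq Bt$. If $p_i(r)$
is a unit, then $Btr=Bt$ by comparing lengths, so $Bt$ is also stable under right multiplication
by $p_i(r)^{-1}$. Every element of $B$ has the form $p_i(r)^{-1}p_i(r')$. Hence $Bt$ is a nonzero
ideal of the simple ring $B$, that is, $Bt=B$. By the choice of $t$, $Bs=B$ for all $s\in S$.
As $B$ is Artinian, $p_i(S)\subseteq B^*$.

(iii) $|\maxDen_l(R)|\leq m$: Let $S_i$ be the multiplicative monoid generated by all
$S\in\Den_l(R)$ with $p_i(S)\subseteq\bQ_i^*$. Then $p_i(S_i)\subseteq\bQ_i^*$, so $0\notin S_i$.
Each generator $u$ has the following two properties for every $r\in R$:
$$S_ir\cap Ru\neq\emptyset,\qquad\quad ru=0\ \Rightarrow\ 0\in S_ir.$$
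They pass from $u$ and $v$ to $uv$. Indeed, $sr=r'v$ and $s'r'=r''u$ give $s'sr=r''uv$, while
$ruv=0$ gives first $sru=0$ and then $s'sr=0$, for suitable $s,s'\in S_i$. Thus
$S_i\in\Den_l(R)$. By (ii), $\maxDen_l(R)$ consists of the maximal members of
$\{S_1,\ldots,S_m\}$.

(iv) $|\maxDen_l(\bR)|=m$: We may assume that $R=\bR\subseteq\bQ$. Let $e_i\in\bQ$ be the identity
of $\bQ_i$, and put $T_i=p_i^{-1}(\bQ_i^*)$. Given $r\in R$ and $t\in T_i$, let
$q=p_i(r)p_i(t)^{-1}\in\bQ_i$, and choose $u\in\OCC$ with $ue_i\in R$ and $uq\in R$. Then
$ue_i\in T_i$ and $(ue_i)r=(uq)t$. If $rt=0$, then $q=0$, and so $(ue_i)r=0$. Hence
$T_i\in\Den_l(R)$, and therefore $S_i=T_i$. Since $ue_i\notin T_j$ for $j\neq i$, these $m$ sets
are pairwise incomparable. By (iii), they are exactly the maximal left denominator sets. $\Box$

\end{document}
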